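\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hs}{\mathcal{H}^s_\infty}
\newcommand{\HI}{H^\infty}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Spectral multipliers on percolation clusters]{Spectral multiplier theorems on supercritical percolation clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

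\begin{document}

\begin{abstract}
We determine how much of the Mihlin--H\"ormander multiplier theorem survives for the Laplacian $A$ on the infinite cluster of supercritical bond percolation on $\Z^d$, $d \geq 2$.
Almost surely, the best constant in the multiplier theorem for $\ell^p$ functions supported in a box of radius $N$ is $(\log N)^{|1/p - 1/2| + o(1)}$.
Hence the theorem holds with a logarithmic weight, whose critical exponent $|1/p-1/2|$ is the same in all dimensions.
Without a weight it fails for every $p \neq 2$ and every order of smoothness.
In fact, the angle of sectoriality and the angle of the $\HI$ calculus of $A$ on $\ell^p$ both equal $\arcsin|1-2/p|$, the largest value possible for a symmetric contraction semigroup.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

The multiplier theorem of Mihlin and H\"ormander \cite{Ho} implies that $m(-\Delta)$ is bounded on $L^p(\R^d)$, $1 < p < \infty$, as soon as
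\begin{equation}\label{equ-hormander}
\|m\|_{\Hs} = \sup_{t > 0} \| \varphi\, m(t \cdot) \|_{C^s(\R)} < \infty
\end{equation}
for some $s > d\, \delta_p$.
Here $\varphi \in C^\infty_c(0,\infty)$ is a fixed non-zero function, $C^s$ is the H\"older--Zygmund space, and throughout the paper
\[ \delta_p = \left| \frac1p - \frac12 \right|. \]
Results of this kind are known for many self-adjoint operators on manifolds, groups and graphs, see e.g. \cite{DOS,Al,KM}.
Their standard hypotheses are volume doubling and Gaussian heat kernel bounds, at all scales and uniformly in space.
If one assumes only that $-A$ generates a symmetric contraction semigroup, there remains a holomorphic calculus \cite{St,Co}.
By a theorem of Carbonaro and Dragi\v{c}evi\'c \cite{CD}, it is bounded on $L^p$ for every sector of angle greater than $\arcsin|1-2/p|$.

The basic model of a disordered medium lies between these two situations.
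Let $d \geq 2$ and declare each edge of $\Z^d$ open with probability $\pp$, independently, where $\pp_c(d) < \pp < 1$.
Almost surely the open edges form a unique infinite cluster $\Cl$.
Its Laplacian is
\[ Af(x) = \frac{1}{\mu(x)} \sum_{y \sim x} \big(f(x) - f(y)\big), \]
where $y \sim x$ means that an open edge joins $x$ and $y$, and $\mu(x)$ is the degree of $x$.
At large scales $\Cl$ resembles $\Z^d$: the heat kernel has Euclidean decay \cite{MR} and Gaussian bounds \cite{Ba}, and there is an elliptic regularity theory \cite{AD}.
However, these statements are valid only beyond a random scale, which is unbounded over the cluster.
So the multiplier theorems quoted above do not apply.
To our knowledge, it has not been decided whether their conclusion holds on $\Cl$, nor what should replace it.

We answer both questions.
Write $\ell^p = \ell^p(\Cl,\mu)$ and $B_N = [-N,N]^d$.

\begin{thm}\label{thm-intro-main}
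(see Theorems \ref{thm-upper} and \ref{thm-lower}).
Almost surely, the following holds for all $1 < p < \infty$.
\begin{enumerate}
\item If $s > (d+2)\delta_p$, then
\[ \sup_{\|m\|_{\Hs} \leq 1} \| m(A) \one_{B_N} \|_{\ell^p \to \ell^p} = (\log N)^{\delta_p + o(1)} \quad (N \to \infty). \]
\item If $s > (d+2) \delta_p$ and $\gamma > \delta_p$, then there is $C < \infty$ such that
\begin{equation}\label{equ-weighted}
\| m(A) f \|_p \leq C \|m\|_{\Hs} \big\| \log^\gamma(e + |\cdot|) f \big\|_p
\end{equation}
for all $m \in \Hs$ and all finitely supported $f$.
In the range $s > d\,\delta_p$ this holds for $\gamma > c\, \delta_p$, where $c = c(d,\pp)$.
\item Conversely, if $p \neq 2$ and $\gamma < \delta_p$, then \eqref{equ-weighted} fails for every $s > 0$.
\end{enumerate}
\end{thm}

For example, the Bochner--Riesz means $(1 - A/u)^\alpha_+$ of order $\alpha > (d+2)\delta_p$ satisfy \eqref{equ-weighted} uniformly in $u > 0$.
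By Khintchine's inequality, so does the Littlewood--Paley square function built from smooth compactly supported cut-offs.
If no weight is allowed, the cluster behaves like the worst symmetric contraction semigroup.

\begin{thm}\label{thm-intro-angle}
Almost surely, the following holds for all $p \in (1,\infty) \setminus \{2\}$.
\begin{enumerate}
\item The angle of sectoriality and the angle of the $\HI$ calculus of $A$ on $\ell^p$ are both equal to $\arcsin|1-2/p|$.
\item If $F$ is a bounded Lipschitz function on $[0,\infty)$ and $\sup_{t > 0} \|F(tA)\|_{\ell^p \to \ell^p} < \infty$, then $F$ is real analytic on $(0,\infty)$.
In particular, the Bochner--Riesz means are not uniformly bounded on $\ell^p$, whatever their order.
\end{enumerate}
\end{thm}

The exponent in Theorem \ref{thm-intro-main} has the following origin.
Cutting off a cube of side $R$ from the rest of the cluster has probability about $\exp(-cR^{d-1})$.
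So $B_N$ contains nearly isolated cavities of volume $R^d$, with $R^{d-1}$ about $\log N$.
A function of wavelength $R$, on the other hand, can be concentrated on about $R$ vertices.
A chain of resonating cavities lets a smooth multiplier carry $\ell^2$ mass from the first volume to the second, and their ratio is $\log N$.

For the upper bound we have to show that no other arrangement of defects does better.
We prove that the Euclidean Sobolev inequality holds locally, up to a small loss, outside a set of volume about $(\log N)^{d/(d-1)}$.
We then compare the resolvent of $A$ with its compression to the complement of this set.
The large scales are summed by means of the $\HI$ calculus and $R$-bounds, using a variant of the localization principle of Kriegler and Weis \cite[Section 5]{KW}.

Among earlier results, the closest to the positive part of Theorem \ref{thm-intro-main} are the partial multiplier theorems of ter Elst and Ouhabaz \cite{EO}.
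There a degenerate elliptic operator is localized to a region on which it is uniformly elliptic.
Our chains are discrete versions of the classical domains made of rooms and passages, see \cite{HSS}.
Planar domains on which elliptic operators have maximal $L^p$ spectrum were constructed by Kunstmann \cite{Ku}.
We do not decide the endpoint $\gamma = \delta_p$ in \eqref{equ-weighted}, nor whether the order $(d+2)\delta_p$ can be lowered to $d\,\delta_p$ while keeping the sharp logarithmic exponent.

The article is organized as follows.
Section \ref{sec-prelim} collects the facts about functional calculi and percolation that we use, and decomposes a multiplier into polynomials.
Section \ref{sec-sobolev} contains the Sobolev inequality.
In Section \ref{sec-small} we estimate multipliers living at a single small scale, and in Section \ref{sec-large} we sum over all scales.
Section \ref{sec-examples} is devoted to the lower bound in Theorem \ref{thm-intro-main} and to Theorem \ref{thm-intro-angle}.

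\section{Functional calculus on the cluster}\label{sec-prelim}

Distances and diameters in $\Z^d$ refer to the maximum norm $|\cdot|$, and $B(y,r) = \{x : |x-y| \leq r\}$.
Functions on $\Cl$ are extended by zero to $\Z^d$, and $\Av_r g(y)$ is the average of $g$ over $B(y,r)$.
The operator $A$ is self-adjoint on $\ell^2$, with spectrum in $[0,2]$ and quadratic form
\[ \En(f) = \langle Af,f \rangle = \sum_{\{x,y\} \text{ edge of } \Cl} |f(x) - f(y)|^2. \]
It is injective on $\ell^p$ for $p < \infty$, by the maximum principle.
A polynomial in $A$ of degree $n$ moves supports by at most $n$.
We always write
\[ L = \log N. \]
The meaning of ``for large $N$'' may depend on the configuration.

\subsection{The $\HI$ calculus and $R$-bounds}

Let $\Sigma_\omega = \{ z \neq 0 : |\arg z| < \omega\}$.
The angle of sectoriality $\omega_p(A)$ is the infimum of all $\omega$ such that $\lambda(\lambda - A)^{-1}$ exists and is uniformly bounded on $\ell^p$ for $\lambda \notin \overline{\Sigma_\omega}$.
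The angle of the $\HI$ calculus is the infimum of all $\omega$ such that $\|m(A)\|_{p \to p} \lesssim \sup_{\Sigma_\omega}|m|$ for bounded holomorphic $m$ on $\Sigma_\omega$.
It is at least $\omega_p(A)$, and by \cite{CD} it is at most $\arcsin|1-2/p| < \pi/2$.
With $\psi(\lambda) = \lambda e^{-\lambda}$, Khintchine's inequality therefore gives
\begin{equation}\label{equ-square}
\Big\| \Big( \sum_{k \in \Z} |\psi(2^k A) f|^2 \Big)^{1/2} \Big\|_p \lesssim \|f\|_p \quad (1 < p < \infty).
\end{equation}
We use $R$-bounds in their square function form: the $R$-bound on $\ell^p$ of a sequence of operators $(T_k)$ is the norm of $(g_k) \mapsto (T_k g_k)$ on $\ell^p(\Cl;\ell^2)$.

\subsection{Facts from percolation theory}

Call a cube $K \subset \Z^d$ of side $n$ \emph{regular} if the open edges inside $K$ have a cluster which meets all faces of $K$ and contains every open path in $K$ of diameter at least $n/10$.
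We call it the large cluster of $K$.
The following results are known, with positive constants depending on $d$ and $\pp$.
\begin{enumerate}
\item[(P1)] A cube of side $n$ is regular with probability at least $1 - Ce^{-cn}$ \cite[Theorem 3.1]{Pi}, \cite[Theorem 5]{PP}.
\item[(P2)] The cluster of the origin is finite and of diameter at least $n$ with probability at most $Ce^{-cn}$.
With positive probability, $e_1$ is joined to infinity inside the half-space $\{x_1 \geq 1\}$.
See \cite{GM} and \cite[Chapters 7 and 8]{Gr}.
\item[(P3)] Let $q_t$ be the kernel of $e^{-tA}$ with respect to $\mu$.
There are random variables $S_y \geq 1$ with $\Prob(y \in \Cl,\, S_y \geq u) \leq C\exp(-cu^c)$ such that $q_t(y,y) \leq C t^{-d/2}$ for $y \in \Cl$ and $t \geq S_y$ \cite[Theorem 1 and the remarks following it]{Ba}.
\end{enumerate}
By (P3) and the Borel--Cantelli lemma we can fix $a = a(d,\pp) \geq 2$ such that almost surely
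\begin{equation}\label{equ-a}
S_y^2 \leq (\log n)^{a/2} \quad \text{for all large } n \text{ and all } y \in \Cl \cap B_n.
\end{equation}

Let $G_t = (1 + tA)^{-1}$.
Telescoping $|u|^2$ along an infinite self-avoiding path shows that $\|u\|_\infty^2 \leq 2 \|u\|_2 \En(u)^{1/2}$ for $u \in \ell^2$.
Since $\|G_t f\|_2^2 + t \En(G_t f) \leq \|f\|_2^2$, we obtain
\begin{equation}\label{equ-one-dim}
\|G_t\|_{2 \to \infty} \lesssim t^{-1/4}.
\end{equation}
Put $\kappa_t(y) = t^{d/4} \mu(y)^{-1} \|G_t^d \one_{\{y\}}\|_2$.
Then
\begin{equation}\label{equ-kappa}
\kappa_t(y) \lesssim t^{(d-1)/4} \text{ for all } t > 0, \qquad \kappa_t(y) \lesssim 1 \text{ for } t \geq S_y^2.
\end{equation}
The first bound follows from \eqref{equ-one-dim}.
For the second, write
\[ \kappa_t(y)^2 = \frac{t^{d/2}}{\Gamma(2d)} \int_0^\infty u^{2d-1} e^{-u} q_{ut}(y,y)\, du, \]
and use $q_{ut} \leq 1$ for $u \leq t^{-1/2}$ and (P3) for $u > t^{-1/2}$.

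\subsection{Decomposition into polynomials}

The next lemma is a discrete form of the finite propagation method of \cite{CGT}.

\begin{lem}\label{lem-decomposition}
Let $s > 0$, $t \geq \frac14$, and let $F$ be supported in $[\frac12,2]$ with $\|F\|_{C^s} \leq 1$.
There are polynomials $P_j$ of degree at most $\varrho_j = 2^{j+2}\sqrt t$ such that $F(t\lambda) = \sum_{j \geq 0} P_j(\lambda)$ uniformly on $[0,2]$.
For every $M \in \N$ one can write
\[ P_j(\lambda) = \Psi_j\Big(\frac{1}{1+t\lambda}\Big) (1+t\lambda)^{-M} \quad (0 \leq \lambda \leq 2) \]
with functions $\Psi_j$ on $[0,1]$ satisfying $\|\Psi_j\|_\infty \lesssim 2^{-js}$ and $\Lip \Psi_j \lesssim 2^{j(1-s)}$.
The constants depend only on $s$ and $M$.
\end{lem}

\begin{proof}
Let $\nu = 4\sqrt t \geq 2$ and $v(u) = \nu^2(1 - \cos(u/\nu))$.
Put $g(u) = F(v(u))$ for $|u| \leq \pi\nu$, and $g(u) = 0$ otherwise.
Then $g$ is even, supported in $\{1 \leq |u| \leq \pi\}$, and $\|g\|_{C^s} \lesssim 1$.
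Let $g = \sum_{j \geq 0} g_j$ be a Littlewood--Paley decomposition with even Schwartz kernels and $\supp \hat g_j \subset [-2^j,2^j]$.
For $i = 0,1,2$ we have $|g_j^{(i)}| \lesssim 2^{j(i-s)}$.
At distance at least $\frac12$ from $\{1 \leq |u| \leq \pi\}$ we have $|g_j^{(i)}(u)| \lesssim_K 2^{-jK}(1+|u|)^{-K}$ for every $K$.
Hence the periodization $h_j(u) = \sum_{n \in \Z} g_j(u + 2\pi\nu n)$ satisfies
\[ |h_j(u)| \lesssim_K 2^{-js}(1+u)^{-K}, \qquad |h_j'(u)| \lesssim_K 2^{j(1-s)} u\,(1+u)^{-K} \qquad (0 \leq u \leq \pi\nu/2). \]
For $u \leq \frac12$, the second bound uses $h_j'(0) = 0$ and the estimate of the second derivative.

The function $\theta \mapsto h_j(\nu\theta)$ is an even trigonometric polynomial of degree at most $2^j\nu = \varrho_j$.
So it is a polynomial $P_j$ in $\lambda = 16(1-\cos\theta)$.
For $\lambda \in [0,2]$ we may take $\theta \in [0,\pi/2]$, and then $t\lambda = v(u)$ with $u = \nu\theta$.
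In this range $\sum_j h_j(u) = g(u)$, $v(u) \cong u^2$ and $v'(u) \cong u$.
The chain rule gives the bounds for $\Psi_j$ on $[(1+2t)^{-1},1]$.
Extend $\Psi_j$ continuously by a constant to $[0,1]$.
\end{proof}

Taking $M = d$ and using the Cauchy--Schwarz inequality on $B(y,\varrho_j)$, we get
\begin{equation}\label{equ-pointwise}
|P_j(A) g(y)| \lesssim 2^{j(d/2-s)} \kappa_t(y) \big( \Av_{\varrho_j} |g|^2 (y) \big)^{1/2}.
\end{equation}
The kernel of $P_j(A)$ is symmetric, and $\|P_j(A)\|_{2 \to 2} \lesssim 2^{-js}$.
Thus \eqref{equ-kappa}, \eqref{equ-pointwise} and interpolation give
\begin{equation}\label{equ-crude}
\|P_j(A)\|_{p \to p} \lesssim 2^{-js} \big( 2^{jd/2}\, t^{(d-1)/4} \big)^{2\delta_p} \quad (1 \leq p \leq \infty).
\end{equation}

\section{The Sobolev inequality outside a small set}\label{sec-sobolev}

Define $q \in (2,\infty]$ by $\frac1q = \frac12 - \frac1d$.

\begin{prop}\label{prop-sobolev}
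Let $b,\eta > 0$.
Almost surely, for large $N$ and every $y \in B_{2N}$, the set $D = \Cl \cap B(y,L^b)$ has a subset $E$ such that
\[ \mu(E) \leq L^{\frac{d}{d-1} + \eta} \qquad \text{and} \qquad \| \one_{D \setminus E} f \|_q \leq L^\eta\, \En(f)^{1/2} \]
for all $f$ supported in $D$.
\end{prop}

\begin{proof}
Let $\ell = \lceil L^{\eta/(2d)} \rceil$.
For $z \in \Z^d$ consider the cubes $K_z = \ell z + [0,\ell)^d$ and $K_z^* = \ell z + [-2\ell,3\ell)^d$.
Call $z$ good if both are regular, and bad otherwise.
Let $Z = B(\lfloor y/\ell \rfloor, 2L^b)$, where integer parts are taken coordinatewise, and let $Z_0$ be the set of bad points in $Z$.

Within one residue class modulo $5\Z^d$ the cubes $K_z^*$ are disjoint.
By (P1), the probability that such a class contains $L$ or more points of $Z_0$ is at most $(C|Z|e^{-c\ell})^{\lceil L \rceil}$.
This is at most $N^{-d-2}$ for large $N$.
By the Borel--Cantelli lemma, almost surely
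\begin{equation}\label{equ-few-bad}
|Z_0| \leq 5^d L \quad \text{for large } N \text{ and all } y \in B_{2N}.
\end{equation}

Let $k(z) = (1+|z|)^{1-d} \one_{\{|z| \leq 4L^b\}}$, so that $\sum_z k(z)^{d/(d-1)} \lesssim \log L$.
For a small constant $c_0 = c_0(d)$, let $E$ be the union of the sets $D \cap K_z$ with $(k * \one_{Z_0})(z) > c_0$.
The inequalities of Chebyshev and Young and \eqref{equ-few-bad} give
\[ \mu(E) \lesssim \ell^d |Z_0|^{\frac{d}{d-1}} \log L \lesssim L^{\frac{d}{d-1} + \frac\eta2} \log L, \]
which proves the first claim.

Let $f$ be supported in $D$.
Let $e(z)^2$ be the part of $\En(f)$ coming from the edges in $K_z^*$, so that $\sum_z e(z)^2 \leq 5^d \En(f)$.
Suppose that $z,z'$ are good, $|z - z'| \leq 1$ and $x \in \Cl \cap K_z$.
Then both $x$ and the large cluster of $K_{z'}$ lie in the large cluster of $K_z^*$.
Consequently,
\begin{equation}\label{equ-step}
\text{there is } x' \in \Cl \cap K_{z'} \text{ with } |f(x) - f(x')| \leq (5\ell)^{d/2} e(z).
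\end{equation}

Now let $x \in (D \setminus E) \cap K_z$.
For a uniformly distributed Euclidean unit vector $\xi$, consider the discrete ray $z_i = z + \lfloor i\xi \rfloor$, $i \geq 0$.
Stop it at the first $i$ for which $K_{z_i}$ misses $B(y,L^b)$.
The stopped ray stays in $Z$, its steps have length at most $1$, and its expected number of visits to a point $z'$ is $\lesssim k(z - z')$.
If $c_0$ is small, it therefore avoids $Z_0$ with probability at least $\frac12$.
Along such a ray we can iterate \eqref{equ-step}, and we end at a point where $f$ vanishes.
Averaging over these rays yields
\[ |f(x)| \lesssim \ell^{d/2} (k * e)(z). \]
By Young's inequality,
$\|\one_{D \setminus E} f\|_q \lesssim \ell^{d} \|k\|_{d/(d-1)} \|e\|_2 \lesssim L^{\eta/2} (\log L)\, \En(f)^{1/2}$.
\end{proof}

\section{Multipliers at small scales}\label{sec-small}

For a finite set $D \subset \Cl$, let $A_D = \one_D A \one_D$ on $\ell^2(D)$.
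Its quadratic form is the restriction of $\En$.
The resolvent $G = (1+tA_D)^{-1}$ is a contraction on every $\ell^r(D)$ and satisfies \eqref{equ-one-dim}.
The following lemma shows that an exceptional set enters the estimates only through its volume.

\begin{lem}\label{lem-compression}
Let $E \subset D$, $\Pi = \one_{D \setminus E}$, $\widetilde G = \Pi G \Pi$ and $M \geq 1$.
Put
\[ \alpha = \|\widetilde G^M\|_{2 \to \infty}, \qquad \beta = t^{-1/4} \mu(E)^{1/2}. \]
Then for every Lipschitz function $\Psi$ on $[0,1]$ and every function $g$ on $D$,
\[ \| \Psi(G) G^{M+2} g \|_\infty \lesssim_M \big( \|\Psi\|_\infty + \Lip \Psi \big) \big( \beta \|g\|_\infty + (1+\beta) \alpha \|g\|_2 \big). \]
\end{lem}

\begin{proof}
Let $X = G \widetilde G^M = (G\Pi)^{M+1}$, so that $\|X\|_{2 \to \infty} \leq \alpha$.
We split
\[ \Psi(G) G^{M+2} = G \Psi(G) \big(G^{M+1} - X\big) + G \big( \Psi(G) X - X \Psi(\widetilde G) \big) + G X \Psi(\widetilde G). \]
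The third term maps $\ell^2$ to $\ell^\infty$ with norm at most $\alpha \|\Psi\|_\infty$.
For the first term, note that
\[ G^{M+1} - X = \sum_{i=0}^M G^{M+1-i} \one_E (G\Pi)^i \]
maps $\ell^\infty$ to $\ell^2$ with norm at most $(M+1)\mu(E)^{1/2}$.
By \eqref{equ-one-dim}, the first term has norm $\lesssim_M \beta \|\Psi\|_\infty$ on $\ell^\infty$.

For the second term we use the Hilbert--Schmidt inequality
\[ \| \Psi(G) X - X \Psi(\widetilde G) \|_{HS} \leq \Lip \Psi \cdot \| GX - X\widetilde G \|_{HS}. \]
It is classical \cite{BS}, and follows by writing $X$ as a matrix with respect to eigenbases of $G$ and $\widetilde G$.
We have $GX - X\widetilde G = G \one_E X$ and
\[ \|\one_E X\|_{HS} \leq \mu(E)^{1/2} \|X\|_{2 \to \infty} \leq \mu(E)^{1/2} \alpha. \]
By \eqref{equ-one-dim} again, the second term maps $\ell^2$ to $\ell^\infty$ with norm $\lesssim \alpha \beta \Lip \Psi$.
\end{proof}

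\begin{prop}\label{prop-small}
Almost surely, the following holds for all $1 \leq p \leq \infty$, $s > (d+2)\delta_p$ and $\epsilon > 0$.
For large $N$, all $t \in [\frac14, L^a]$ and all $F$ supported in $[\frac12,2]$,
\[ \| F(tA) \one_{B_N} \|_{p \to p} \lesssim L^{\delta_p + \epsilon} \|F\|_{C^s}. \]
\end{prop}

\begin{proof}
Normalize $\|F\|_{C^s} = 1$ and let $P_j$ be as in Lemma \ref{lem-decomposition}.
We claim that
\begin{equation}\label{equ-claim}
\| P_j(A) \one_{B_N} \|_{r \to r} \lesssim 2^{j(d/2+1-s)} L^{1/2+\epsilon} \quad (r = 1,\infty).
\end{equation}
Interpolating this with $\|P_j(A)\|_{2 \to 2} \lesssim 2^{-js}$ and summing over $j$ gives the proposition.

If $t \leq L^{2/(d-1)}$ or $2^j \geq L^{ad/4}$, then \eqref{equ-claim} follows from \eqref{equ-crude}.
Assume that neither is the case.
Then $\varrho_j \leq L^b \leq N$ for $b = ad$ and large $N$.
The kernel of $P_j(A)$ is symmetric and has range $\varrho_j$.
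So it suffices to bound $|P_j(A)g(y)|$ for $y \in \Cl \cap B_{2N}$ and for $g$ supported in $B(y,\varrho_j)$ with $\|g\|_\infty \leq 1$.

Take $D$ and $E$ from Proposition \ref{prop-sobolev}, with a small rational $\eta$.
Every path of length at most $\varrho_j$ starting at $y$ stays in $D$.
Hence Lemma \ref{lem-decomposition}, with $M+2$ in place of $M$, gives
\[ P_j(A)g(y) = P_j(A_D)g(y) = \Psi_j(G) G^{M+2} g(y). \]

We estimate the quantities in Lemma \ref{lem-compression}.
By Proposition \ref{prop-sobolev}, $\|\Pi G\|_{2 \to q} \leq L^\eta t^{-1/2}$.
Interpolation with $\|\Pi G\|_{\infty \to \infty} \leq 1$ gives $\|\Pi G\|_{2/\theta \to q/\theta} \leq (L^\eta t^{-1/2})^\theta$ for $0 \leq \theta \leq 1$.
Apply this successively with $\theta = 1, 2/q, \ldots, (2/q)^{M-1}$, and use $\|\cdot\|_\infty \leq \|\cdot\|_r$.
We obtain
\[ \alpha \leq \big(L^\eta t^{-1/2}\big)^{\frac d2 \left(1 - (1-2/d)^M\right)}. \]
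Since $t \leq L^a$, we have $\alpha \leq L^{\epsilon/2} t^{-d/4}$ if $M$ is large and $\eta \leq \epsilon$ is small.
Since $t \geq L^{2/(d-1)}$, we also have
\[ \beta \leq L^{-\frac{1}{2(d-1)}} L^{\frac{d}{2(d-1)} + \frac\eta2} \leq L^{\frac12 + \frac\epsilon2}. \]
Finally, $\|g\|_2 \lesssim 2^{jd/2} t^{d/4}$ and $\|\Psi_j\|_\infty + \Lip \Psi_j \lesssim 2^{j(1-s)}$.
Lemma \ref{lem-compression} now yields \eqref{equ-claim}.
\end{proof}

\section{$R$-bounds at large scales and the $\Hs$ calculus}\label{sec-large}

From now on the function $\varphi$ in \eqref{equ-hormander} is supported in $[\frac12,2]$ and satisfies $\sum_{k \in \Z} \varphi(2^k\lambda) = 1$ for $\lambda > 0$.
Other choices give equivalent norms.
For $m \in \Hs$ put $F_k = \varphi\, m(2^{-k}\cdot)$.
Then $m(A) = \sum_{k \geq -2} F_k(2^kA)$ strongly on $\ell^2$.

As in \cite[Section 5]{KW}, the square function estimate \eqref{equ-square} reduces the summation over $k$ to an $R$-bound.
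Here the $R$-bound is available only after the $k$-th operator has been cut off to a box depending on $k$.

\begin{prop}\label{prop-large}
Almost surely, for all $1 < p < \infty$ and $s > d\,\delta_p$ we have, uniformly in large $N$,
\[ \Big\| \sum_{2^k > L^a} F_k(2^kA) \one_{B_N} \Big\|_{p \to p} \lesssim \|m\|_{\Hs}. \]
\end{prop}

\begin{proof}
Let $\|m\|_{\Hs} = 1$ and $\widetilde F_k = F_k/\psi^2$, so that $\|\widetilde F_k\|_{C^s} \lesssim 1$.
For $t = 2^k > L^a$ put $n_k = \exp(t^{2/a})$ and $U_k = B_{n_k/2}$.
For large $N$ we have $n_k \geq 4N$.
By \eqref{equ-a} and \eqref{equ-kappa}, $\kappa_t \lesssim 1$ on $\Cl \cap B_{n_k}$.

We first show that the operators $\widetilde F_k(2^kA)\one_{U_k}$ are $R$-bounded on $\ell^p$.
Decompose $\widetilde F_k(2^k\cdot) = \sum_j P_{k,j}$ by Lemma \ref{lem-decomposition}, and let $T_{k,j} = P_{k,j}(A)\one_{U_k}$.
Fix $\eta > 0$.
If $\varrho_j = 2^{j+2}\sqrt t \leq n_k/2$, then $T_{k,j}g$ and $T_{k,j}^*g$ are supported in $B_{n_k}$.
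Otherwise $2^j \geq \exp(t^{2/a})/(8\sqrt t)$, so that $\kappa_t \lesssim t^{d/4} \lesssim_\eta 2^{j\eta}$ everywhere.
In both cases \eqref{equ-pointwise} gives
\[ |T_{k,j}g|^2 + |T_{k,j}^*g|^2 \lesssim K_j^2 \Av_{\varrho_j}|g|^2, \qquad K_j = 2^{j(d/2 + \eta - s)}. \]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator of $\Z^d$.
For $w \geq 0$ it follows that
\[ \sum_k \sum_y |T_{k,j}g_k(y)|^2 w(y) \lesssim K_j^2 \sum_k \sum_x |g_k(x)|^2 \mathcal Mw(x), \]
and the same holds for the adjoints.
For $2 < r < \infty$, the operator $\mathcal M$ is bounded on $\ell^{(r/2)'}(\Z^d)$.
So $(T_{k,j})_k$ has $R$-bound $\lesssim K_j$ on $\ell^r$, and by duality on $\ell^{r'}$.
On $\ell^2$ its $R$-bound is $\lesssim 2^{-js}$.
Interpolating with $r$ large and $\eta$ small, we get $R$-bounds on $\ell^p$ which are summable in $j$, because $s > d\,\delta_p$.

Now let $f$ be supported in $B_N$ and let $g$ be finitely supported.
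With $f_k = \psi(2^kA)f$ and $g_k = \psi(2^kA)g$,
\[ \langle F_k(2^kA)f, g \rangle = \langle \widetilde F_k(2^kA)\one_{U_k} f_k, g_k \rangle + \langle \widetilde F_k(2^kA)\one_{U_k^c} f_k, g_k \rangle. \]
By the $R$-bound and \eqref{equ-square} on $\ell^p$ and $\ell^{p'}$, the first terms sum to $O(\|f\|_p\|g\|_{p'})$.

For the second terms, expand $\psi(tA) = tA\, e^{-t} \sum_n t^n (1-A)^n/n!$.
Only the indices $n \geq n_k/4 - 1$ contribute to $\one_{U_k^c} f_k$.
Markov's inequality for the Poisson distribution gives $\|\one_{U_k^c}f_k\|_p \lesssim t^2 n_k^{-1}\|f\|_p$.
Moreover $\|\widetilde F_k(tA)\|_{p \to p} \lesssim t^{d/4}$ by \eqref{equ-crude}.
Since $\sum_{k \geq 0} 2^{k(2+d/4)} n_k^{-1} < \infty$, the proof is complete.
\end{proof}

\begin{thm}\label{thm-upper}
Almost surely, the following holds for all $1 < p < \infty$.
Assume that either $s > (d+2)\delta_p$ and $\gamma > \delta_p$, or $s > d\,\delta_p$ and $\gamma > \frac{ad}{2}\delta_p$.
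Then
\[ \|m(A)\one_{B_N}\|_{p \to p} \lesssim (\log N)^\gamma \|m\|_{\Hs} \]
for large $N$, and \eqref{equ-weighted} holds.
\end{thm}

\begin{proof}
The terms $F_k(2^kA)$ with $2^k > L^a$ are covered by Proposition \ref{prop-large}.
There are $O(\log L)$ other terms.
We estimate each of them by Proposition \ref{prop-small} in the first case, and by \eqref{equ-crude} in the second.
This gives the first assertion.

For \eqref{equ-weighted}, use this assertion with an admissible $\gamma' < \gamma$ and $N_i = \lceil \exp(2^i) \rceil$, $i \geq i_0$, where $i_0$ is large.
Let $f_{i_0}$ be the restriction of $f$ to $B_{N_{i_0}}$, and for $i > i_0$ let $f_i$ be its restriction to $B_{N_i} \setminus B_{N_{i-1}}$.
Then
\[ \|m(A)f\|_p \lesssim \|m\|_{\Hs} \sum_{i \geq i_0} 2^{i\gamma'} \|f_i\|_p \lesssim_{i_0} \|m\|_{\Hs} \sum_{i \geq i_0} 2^{i(\gamma'-\gamma)} \big\|\log^\gamma(e+|\cdot|) f\big\|_p. \qedhere \]
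\end{proof}

\section{Chains of cavities and counterexamples}\label{sec-examples}

\subsection{A chain of cavities behaves like a Jacobi matrix}

\begin{defi}\label{def-chain}
Let $h \geq 2$ and $\tau,\eta > 0$.
A \emph{chain} with these parameters consists of disjoint finite sets $W_1,\ldots,W_{h+1} \subset \Cl$ and, for each $i \leq h$, of $n_i$ open paths with $l_i$ edges leading from $W_i$ to $W_{i+1}$.
The interiors of the paths are disjoint from each other and from the sets $W_i$, and their vertices have degree $2$.
No other open edge leaves any of $W_1,\ldots,W_h$.
Write $V_i = \mu(W_i)$ and $\sigma_i = n_i/l_i$, and let $f_i$ denote the mean of $f$ over $W_i$ with respect to $\mu$.
We require, for $i \leq h$:
\begin{enumerate}
\item[(a)] $V_i \leq V_{i+1}$, $\ \tau\sigma_i \leq V_i$, $\ n_il_i \leq \eta^2 V_i$ and $V_h \leq \eta^2 V_{h+1}$.
\item[(b)] For all $f \in \ell^2$, we have $\sum \big( |f(x) - f_i|^2 + |f(x') - f_{i+1}|^2 \big) \leq \eta^2 l_i\, \En(f)$.
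The sum runs over the $n_i$ paths, and $x \in W_i$, $x' \in W_{i+1}$ are their ends.
\end{enumerate}
\end{defi}

With a chain we associate the operator
\[ (A_0c)_i = \frac{\tau}{V_i} \big( \sigma_i(c_i - c_{i+1}) + \sigma_{i-1}(c_i - c_{i-1}) \big) \quad (c \in \C^h), \]
where $\sigma_0 = 0$ and $c_{h+1} = 0$.
It is self-adjoint for the norm $\|c\|^2 = \sum_i V_i|c_i|^2$, with spectrum in $[0,4]$.
We identify $c$ with the step function $\sum_{i \leq h} c_i \one_{W_i}$.
In the orthonormal basis $u_i = V_i^{-1/2}\one_{W_i}$, the matrix $J$ of $A_0$ is tridiagonal, with
\begin{equation}\label{equ-jacobi}
J_{ii} = \frac{\tau(\sigma_i + \sigma_{i-1})}{V_i}, \qquad J_{i,i+1} = J_{i+1,i} = -\frac{\tau\sigma_i}{\sqrt{V_iV_{i+1}}}.
\end{equation}

\begin{lem}\label{lem-chain}
For every chain and every bounded Lipschitz function $F$ on $[0,\infty)$,
\[ \big| \langle F(\tau A)u_j,u_i \rangle - F(J)_{ij} \big| \lesssim_h \eta \big( \|F\|_\infty + \Lip F \big) \quad (1 \leq i,j \leq h). \]
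\end{lem}

\begin{proof}
Let $A_0c = \lambda c$ with $\|c\| = 1$, so that $|c_i|, |c_{i+1}| \leq V_i^{-1/2}$.
Let $\tilde c$ be equal to $c_i$ on $W_i$, affine along the paths, and zero elsewhere.
By (a), $\|\tilde c - c\|_2 \lesssim_h \eta$.
For $f \in \ell^2$, telescoping along the paths gives
\[ \langle \tau A\tilde c, f \rangle = \tau \sum_{i=1}^h \frac{c_i - c_{i+1}}{l_i} \sum \overline{\big(f(x) - f(x')\big)}, \]
with the inner sum as in (b).
By (b) and $\tau\sigma_i \leq V_i$, replacing $f(x)$ by $f_i$ and $f(x')$ by $f_{i+1}$ causes an error $\lesssim_h \eta\,(\tau\En(f))^{1/2}$.
Replacing next $f_{h+1}$ by $0$ causes an error of at most $(V_h/V_{h+1})^{1/2}\|f\|_2 \leq \eta\|f\|_2$.
What remains is $\sum_{i \leq h} V_i(A_0c)_i\overline{f_i} = \lambda\langle c,f \rangle$.
Therefore
\[ \big\| (1+\tau A)^{-1/2}(\tau A - \lambda)\tilde c \big\|_2 \lesssim_h \eta. \]
Since $\lambda \in [0,4]$, we have $|F(v) - F(\lambda)| \lesssim (\|F\|_\infty + \Lip F)\,|v-\lambda|(1+v)^{-1/2}$ for $v \geq 0$.
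The spectral theorem now gives $\|F(\tau A)c - F(\lambda)c\|_2 \lesssim_h \eta(\|F\|_\infty + \Lip F)$.
It remains to expand $u_j$ in eigenvectors of $A_0$.
\end{proof}

All our chains have the following \emph{layout}.
Take cubes $Q_i = [a_i,a_i+r_i) \times [0,r_i)^{d-1}$ with $r_1 \leq \cdots \leq r_{h+1}$, lined up from left to right along the first axis.
The right face of $Q_i$ is at distance $l_i \geq 2$ from the left face of $Q_{i+1}$, and the right face of $Q_{h+1}$ lies in $\{x_1 = 0\}$.
We open $n_i$ straight paths between these faces of $Q_i$ and $Q_{i+1}$, as well as the edge from $0$ to $e_1$.
We close all other edges which leave one of $Q_1,\ldots,Q_h$ or touch the interior of a path.
The set $W_i$ is a cluster of the open edges inside $Q_i$ which contains the left and the right face.
The whole chain then lies in $\Cl$ provided that $e_1$ does.

\begin{lem}\label{lem-occurrence}
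Let $\Omega_N$ be events determined by the edges in $B(0,\sqrt N)$ which are not contained in $\{x_1 \geq 1\}$.
Assume that $\Prob(\Omega_N) \geq N^{-1/2}$ for large $N$.
Then almost surely, for large $N$, there is $z \in B_{N/2}$ such that the translate of $\Omega_N$ by $z$ occurs and $z + e_1 \in \Cl$.
\end{lem}

\begin{proof}
Intersect $\Omega_N$ with the event that $e_1$ is joined inside $\{x_1 \geq 1\}$ to a point at distance $\lceil \sqrt N \rceil$.
By independence and (P2), the intersection has probability $\gtrsim N^{-1/2}$.
It has $\gtrsim N^{d/2}$ independent translates by points of $B_{N/2}$.
The probability that none of them occurs is at most $\exp(-c\sqrt N)$.
By (P2), the probability that a finite cluster of diameter at least $\sqrt N$ meets $B_N$ is also summable in $N$.
The Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{The exponent $\delta_p$ cannot be lowered}

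Prescribing every edge of a large cube would be too improbable.
We therefore need cavities whose interior is a typical configuration.

\begin{lem}\label{lem-cavity}
Let $Q$ be a cube of large side $r$.
There are an integer $v(r)$ with $r^d(\log r)^{-2d} \lesssim v(r) \lesssim r^d$ and an event of probability at least $\exp(-Cr^{d-1})$, determined by the edges inside $Q$, on which the following holds.
The left and right faces of $Q$ lie in one cluster $W$ of $Q$, which has exactly $v(r)$ open edges.
If $1 \leq g \leq r$ is an integer and $\Gamma$ is a $g$-separated subset of one of these faces, then
\begin{equation}\label{equ-trace}
\sum_{x \in \Gamma} |f(x) - f_W|^2 \leq (\log r)^C \big( 1 + r g^{1-d} \big)\, \En_W(f).
\end{equation}
Here $\En_W$ is the energy on the open edges of $W$, and $f_W$ is the mean over $W$ with respect to any weights in $[1,2d]$.
\end{lem}

\begin{proof}
Let $\ell = \lceil \log^2 r \rceil$.
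By (P1), with probability at least $\frac12$ all subcubes of $Q$ of side $\ell$ or $5\ell$ are regular.
Take such a configuration.
For $x \in Q$ choose a subcube $K(x)$ of side $5\ell$ containing $Q \cap B(x,2\ell)$, and let $\mathcal K(x)$ be its large cluster.
If $x$ and $x'$ are lattice neighbours, then $K(x) \cap K(x')$ contains a cube of side $\ell$, whose large cluster lies in both $\mathcal K(x)$ and $\mathcal K(x')$.
So all the sets $\mathcal K(x)$ belong to one cluster of $Q$.

Now open every edge in the left and right faces, and let $W$ be the resulting cluster of the sets $\mathcal K(x)$.
It contains both faces and has $\gtrsim (r/\ell)^d$ vertices.
The configurations obtained in this way have total probability at least $\frac12\pp^{2dr^{d-1}}$.
Keeping only those with the most likely number $v(r)$ of open edges in $W$ costs a factor $\gtrsim r^{-d}$.

Every $x \in W$ is joined to $\mathcal K(x)$ inside $K(x)$.
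Indeed, follow an open path in $W$ from $x$ until it reaches distance $\ell$.
If it uses no newly opened edge, then it lies in $\mathcal K(x)$.
Otherwise it meets a face of $K(x)$ which is now completely open, and this face meets $\mathcal K(x)$.

Extend $f$ from $W$ to $Q$ by giving it, at each $x \notin W$, one of its values on $\mathcal K(x)$.
By the preceding paragraph, the energy $\mathcal D$ of the extension, taken over all lattice edges of $Q$, is $\lesssim \ell^{2d}\En_W(f)$.
Let $\bar f$ be the mean of the extension over $Q$.
The Poincar\'e and trace inequalities of the lattice cube give
\[ \sum_{x \in Q} |f(x) - \bar f|^2 \lesssim r^2\mathcal D, \qquad \sum_{x \in Q,\ x_1 = u} |f(x) - \bar f|^2 \lesssim r\mathcal D \quad (u \in \Z). \]

Place each $x \in \Gamma$ in a subcube of side $g$.
These cubes have bounded overlap and lie in a slab of thickness $g$.
The effective resistance between two points of such a cube is $O(\log(2+g))$, as $d \geq 2$.
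Comparing $f(x)$ with the mean over its cube, we find
\[ \sum_{x \in \Gamma} |f(x) - \bar f|^2 \lesssim (\log r)\,\mathcal D + g^{-d} \cdot g\, r\,\mathcal D. \]
Finally, $|\Gamma|\,|\bar f - f_W|^2 \lesssim (r/g)^{d-1} (\ell/r)^d r^2\mathcal D = \ell^d r g^{1-d}\mathcal D$.
This proves \eqref{equ-trace}.
\end{proof}

\begin{thm}\label{thm-lower}
Almost surely, for all $1 < p < \infty$, $s > 0$ and $\epsilon > 0$, and for large $N$,
\[ \sup_{\|m\|_{\Hs} \leq 1} \| \one_{B_N} m(A) \one_{B_N} \|_{p \to p} \geq (\log N)^{\delta_p - \epsilon}. \]
\end{thm}

\begin{proof}
Fix a rational $\zeta \in (0,\frac12)$, and choose $h$ so large that $\theta = (d-1-2\zeta)/(h-1) \leq \zeta/4$.
Put
\[ R = L^{\frac{1-\zeta}{d-1}}, \quad \tau = R^{2+\zeta}, \quad r_i = \big\lfloor R^{(1+\zeta+(i-1)\theta)/d} \big\rfloor \ \ (i \leq h), \quad r_{h+1} = \lfloor R \rfloor. \]
Thus $r_1^d \cong R^{1+\zeta}$ and $r_h^d \cong R^{d-\zeta}$.

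We use the layout described above, with the event of Lemma \ref{lem-cavity} in each $Q_i$.
For $i \leq h$ let $k_i = \lceil (r_i^d/R^2)^{1/(d-1)} \rceil$ and $g_i = \lfloor r_i/k_i \rfloor$.
The transversal coordinates of the paths from $Q_i$ to $Q_{i+1}$ form the grid $g_i\{0,\ldots,k_i-1\}^{d-1}$.
Hence
\[ n_i = k_i^{d-1} \cong 1 + r_i^d/R^2 \lesssim r_i^{d-2}, \qquad g_i^{d-1} \cong r_i^{d-1}/n_i \gtrsim r_i. \]
For $i \leq h$ the volume $V_i = 2v(r_i) + n_{i-1} + n_i$, where $n_0 = 0$, is deterministic.
So we may choose $l_i = \lceil n_i\tau/V_i \rceil$.
For all $i \leq h+1$ we have $r_i^dR^{-o(1)} \leq V_i \lesssim r_i^d$.
It follows that
\[ R^\zeta \lesssim l_i \leq R^{1+o(1)}, \qquad n_il_i \leq R^{o(1)}\big(R + R^{d-2+\zeta}\big) \leq R^{d-1+o(1)}. \]
The layout therefore has probability at least $\exp(-R^{d-1+o(1)}) = \exp(-L^{1-\zeta+o(1)})$, and its diameter is at most $R^{1+o(1)}$.
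By Lemma \ref{lem-occurrence}, almost surely a translate of it lies in $\Cl \cap B_N$ for all large $N$.

We check that it is a chain with $\eta = R^{-\zeta/5}$.
We have $\tau\sigma_i \leq V_i$ by the choice of $l_i$, hence $n_il_i = \sigma_il_i^2 \leq V_iR^{-\zeta+o(1)}$.
Moreover $V_{i+1}/V_i = R^{\theta+o(1)}$ for $i < h$, and $V_{h+1}/V_h = R^{\zeta+o(1)}$.
This gives (a).
By \eqref{equ-trace}, the left hand side of (b) is at most
\[ R^{o(1)} \frac{r_{i+1}}{r_i}\,\En(f) \leq R^{\zeta/2+o(1)}\En(f), \]
whereas $\eta^2l_i \gtrsim R^{3\zeta/5}$.
So (b) holds for large $N$.

Let $H = J - 1$ and $w = \|H\|$.
Since $\tau\sigma_i/V_i = 1 + O(R^{-\zeta})$, formula \eqref{equ-jacobi} gives
\[ |H_{ii}| \leq R^{-\theta+o(1)}, \qquad |H_{i,i+1}| = R^{-\theta/2+o(1)}, \qquad w = R^{-\theta/2+o(1)}. \]
Fix $\chi \in C_c^\infty(-2,2)$ with $\chi(u) = u^{h-1}$ on $[-1,1]$, and let $F(v) = \chi((v-1)/w)$.
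Then $F(J) = (H/w)^{h-1}$.
As $H$ is tridiagonal,
\[ |F(J)_{1h}| = \prod_{i=1}^{h-1} \frac{|H_{i,i+1}|}{w} = R^{o(1)}. \]
The error in Lemma \ref{lem-chain} is $\lesssim_h \eta/w \leq R^{-\zeta/5+\zeta/8+o(1)}$.
Thus $m = F(\tau\cdot)$ satisfies
\[ |\langle m(A)u_h,u_1 \rangle| = |\langle m(A)u_1,u_h \rangle| \geq R^{-o(1)}, \qquad \|m\|_{\Hs} \lesssim w^{-s} \leq R^{s\zeta/8+o(1)}. \]

We have $\|u_i\|_p = V_i^{1/p-1/2}$.
Apply $m(A)$ to $u_h$ if $p \geq 2$, and to $u_1$ if $p < 2$.
This shows that the supremum in the theorem is at least
\[ (V_h/V_1)^{\delta_p} R^{-s\zeta/8-o(1)} = R^{(d-1-2\zeta)\delta_p - s\zeta/8 - o(1)}. \]
For small $\zeta$ and large $N$, this exceeds $L^{\delta_p-\epsilon}$.
\end{proof}

Inequality \eqref{equ-weighted} implies $\|m(A)\one_{B_N}\|_{p \to p} \lesssim (\log N)^{\max(\gamma,0)}\|m\|_{\Hs}$.
So Theorems \ref{thm-upper} and \ref{thm-lower} together prove Theorem \ref{thm-intro-main}.

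\subsection{Without a weight, analyticity is necessary}

\begin{proof}[Proof of Theorem \ref{thm-intro-angle}]
Fix a rational $\rho > 1$ and $h \geq 2$.
For a large integer $r$, use the layout with completely open cubes and
\[ r_i = \lfloor \rho^{i/d}r \rfloor \ \ (i \leq h), \quad r_{h+1} = \lfloor r^{5/4} \rfloor, \quad n_i = 1, \quad \tau = r^{d+3/2}, \quad l_i = \lceil \tau/V_i \rceil \cong r^{3/2}. \]
The left hand side of (b) is $\lesssim r^{5/4}\En(f)$, since any two points of $Q_i$ are joined by an open path of length at most $dr_i$.
So we obtain chains with $\eta \to 0$ as $r \to \infty$.
By Lemma \ref{lem-occurrence}, almost surely all of these countably many chains occur in $\Cl$.

As $r \to \infty$ we have $V_{i+1}/V_i \to \rho$ for $i < h$, and $\tau\sigma_i/V_i \to 1$.
Hence $A_0$ converges to an operator $A_{\rho,h}$ on $\C^h$, with entries bounded uniformly in $h$ and
\[ (A_{\rho,h}c)_i = (c_i - c_{i+1}) + \rho^{-1}(c_i - c_{i-1}) \quad (1 < i < h). \]
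Give $\C^h$ the norm $(\sum_i \rho^i|c_i|^p)^{1/p}$.
Pairing step functions and using Lemma \ref{lem-chain}, we get
\begin{equation}\label{equ-transfer}
\|F(A_{\rho,h})\| \leq \sup_{t > 0} \|F(tA)\|_{p \to p}
\end{equation}
for every bounded Lipschitz function $F$.

(1) Let $\lambda \neq 0$ with $|\arg\lambda| > \omega_p(A)$.
By \eqref{equ-transfer} with $F(v) = (v-\lambda)^{-1}$, the resolvents $(A_{\rho,h} - \lambda)^{-1}$ are bounded uniformly in $h$.

On the other hand, let $z \in \C$ with $|z| = \rho^{-1/p}$, and put $c_i = z^i$ and $\lambda(z) = (1-z)(1 - (\rho z)^{-1})$.
The vector $c$ has norm $h^{1/p}$.
The vector $(A_{\rho,h} - \lambda(z))c$ vanishes for $1 < i < h$, so its norm is bounded in $h$.
Hence $|\arg\lambda(z)| \leq \omega_p(A)$.

Take $\rho = e^\epsilon$ and $z = \exp(-\epsilon/p + \mathrm{i}\epsilon u)$ with $u = (pp')^{-1/2}$.
As $\epsilon \to 0$,
\[ \epsilon^{-2}\lambda(z) \to \Big(\frac1p - \mathrm{i}u\Big)\Big(\frac{1}{p'} + \mathrm{i}u\Big). \]
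This number has positive real part, modulus $u$ and imaginary part $u(2/p-1)$.
Therefore $\omega_p(A) \geq \arcsin|1-2/p|$.
The reverse inequality for both angles is the theorem of \cite{CD} recalled in Section \ref{sec-prelim}.

(2) Let $J_h$ be the limit of the matrices $J$ as $r \to \infty$.
Since $F(J_h)$ is symmetric, \eqref{equ-transfer} gives $|F(J_h)_{ij}| \lesssim \rho^{-\delta_p|i-j|}$ uniformly in $h$.
Let $h \to \infty$ with $i = \lfloor h/2 \rfloor$ and $j = i+n$.
Then $F(J_h)_{ij}$ tends to the $n$-th Fourier coefficient of
\[ \xi \mapsto F\big(1 + \rho^{-1} - 2\rho^{-1/2}\cos\xi\big). \]
This is clear for polynomials, and follows in general by uniform approximation on $[0,4]$.
So these coefficients decay exponentially, and the displayed function is real analytic.
With $\rho = 4$ we see that $F$ is real analytic on $(\frac14,\frac94)$.
The hypothesis is invariant under dilations of $F$, so $F$ is real analytic on $(0,\infty)$.

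This excludes $F(v) = (1-v)_+^\alpha$ for $\alpha \geq 1$.
The Bochner--Riesz means of order $\alpha+1$ are averages of those of order $\alpha$, which excludes $0 \leq \alpha < 1$ as well.
\end{proof}

\end{document}
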